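# Π₂-COMPACTNESS IN CICHOŃ'S DIAGRAM AND FOR SOUSLIN TREES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that "there is a nonmeager set of size $\aleph_1$" is $\Pi_2$-compact in the sense of Shelah and Zapletal. Granted large cardinals, we decide the same question throughout Cichoń's diagram: "$\mathfrak x=\aleph_1$" is $\Pi_2$-compact exactly when ZFC proves $\mathfrak b\le\mathfrak x$. The main step on the negative side is a model with a nonnull set of size $\aleph_1$ in which all $\lambda$-sets of size $\aleph_1$ are null. We also show that there may be a Souslin tree while the product of any two Souslin trees collapses $\aleph_1$. Hence the existence of a Souslin tree does not imply the existence of a free one, and it is not $\Pi_2$-compact.

## 0. Introduction

Let $\mathcal H=\langle H_{\aleph_2},\in,\omega_1,\mathfrak I\rangle$, where $\mathfrak I$ is the nonstationary ideal. Shelah and Zapletal [SZ] call a $\Sigma_2$ sentence $\phi$ for $\mathcal H$ *$\Pi_2$-compact* if there is a $\sigma$-closed forcing $P_\phi$, definable in $L(\mathbb R)$, for which the following are provable.

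- **(A)** If AD holds in $L(\mathbb R)$, then $L(\mathbb R)^{P_\phi}$ satisfies ZFC, $\phi$, $\mathfrak c=\aleph_2$, $\delta^1_2=\omega_2$ and "$\mathfrak I$ is saturated".
- **(B)** If in addition $\phi$ holds in $V$ and there is a Woodin cardinal below a measurable, then every $\Pi_2$ sentence true in the $\mathcal H$ of $V$ is true in the $\mathcal H$ of $L(\mathbb R)^{P_\phi}$.

A single model then realizes all the $\Pi_2$ sentences that can be forced together with $\phi$.

Using Woodin's $P_{max}$ method [W], they proved that "$\mathfrak x=\aleph_1$" is compact for $\mathfrak x=\mathfrak b,\mathfrak d,\mathrm{cof}(\mathcal M),\mathrm{cof}(\mathcal N)$, and that it is not compact for $\mathrm{cov}(\mathcal M)$. For the two uniformity numbers and for Souslin trees they obtained compactness only of stronger sentences, such as the existence of a weakly Lusin sequence, a weakly Sierpiński sequence or a free tree. They suspected that "$\mathrm{non}(\mathcal M)=\aleph_1$" and "there is a Souslin tree" are not compact, and they left open whether a Souslin tree always yields a free one.

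Later Larson [L1] showed that $\mathrm{non}(\mathcal M)=\aleph_1$ does not give a weakly Lusin sequence even if $\mathfrak I$ is saturated. Asperó, Larson and Moore [ALM] showed that CH is not compact. Scharfenberger-Fabian [Sc] and Krueger [K] constructed individual Souslin trees that are $n$-free but not $(n+1)$-free.

We settle the three plain sentences. The first answer is the opposite of the expected one.

**Theorem 0.1.** *The sentence $\mathrm{non}(\mathcal M)=\aleph_1$ is $\Pi_2$-compact.*

All assertions of noncompactness below assume that ZFC is consistent with a proper class of Woodin cardinals.

**Theorem 0.2.** *Let $\mathfrak x$ be one of the ten cardinals of Cichoń's diagram. Then "$\mathfrak x=\aleph_1$" is $\Pi_2$-compact if and only if ZFC proves $\mathfrak b\le\mathfrak x$, that is, if and only if $\mathfrak x$ is one of $\mathfrak b,\ \mathfrak d,\ \mathrm{non}(\mathcal M),\ \mathrm{cof}(\mathcal M),\ \mathrm{cof}(\mathcal N)$.*

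The hardest case is $\mathrm{non}(\mathcal N)$. It rests on the first of the next two theorems, whose forcing constructions need no large cardinals. Recall that a *$\lambda$-set* is a set of reals all of whose countable subsets are relatively $G_\delta$.

**Theorem 0.3.** *Some forcing extension satisfies "$\mathrm{non}(\mathcal N)=\aleph_1$ and every $\lambda$-set of size $\aleph_1$ is null".*

**Theorem 0.4.** *For each $n\ge1$, some forcing extension contains an $n$-free Souslin tree and satisfies "the product of any $n+1$ Souslin trees collapses $\aleph_1$". Consequently "there is an $n$-free Souslin tree" is not $\Pi_2$-compact.*

For $n=1$ the last sentence is simply "there is a Souslin tree", and the model has no free tree, nor even a $2$-free one. Our methods do not answer the following.

**Question 0.5.** Are $\mathfrak t=\aleph_1$, $\mathfrak s=\aleph_1$ and $\mathfrak a=\aleph_1$ $\Pi_2$-compact?

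Section 1 records the criteria for compactness and for its failure. Sections 2, 3, 4 and 5 prove Theorems 0.1, 0.3, 0.2 and 0.4 respectively. The $P_{max}$ theory enters only through Fact 1.1.

Our notation follows [BJ], and $q\le p$ means that $q$ is stronger. The symbol $\lessdot$ denotes complete embedding. If $P\lessdot Q$ and $G\subset P$ is generic, $Q/G$ is the set of conditions compatible with all members of $G$. Choosing a generic filter over $V$ abbreviates the corresponding density argument. The usual measure on $2^\omega$ is $\mu$, and a *positive set* is a closed set of positive measure. A *filtration* of a set is a continuous increasing $\omega_1$-sequence of countable sets with that union. Trees grow upward, and Souslin trees are normal. A Souslin tree is *$n$-free* if the product of the cones above any $n$ or fewer distinct nodes of one level is c.c.c.

## 1. General comments

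### 1.0. Proving compactness

We recall the framework of [SZ, Section 1]. A countable transitive model $M$ of ZFC with a Woodin cardinal $\delta$ is iterated by generic ultrapowers for the countable stationary tower $\mathbb Q_{<\delta}$. It is *iterable* if all iterates are wellfounded. An iteration of length $\omega_1$ is *full* if the images of each condition appearing in it belong to the generic filters at stationarily many stages. Fullness is achieved by a bookkeeping device that prescribes one condition at each stage.

Fix $\phi$ together with a $\Pi_1$ notion of witness. In the game $\mathcal G_\phi$, player Bad picks an iterable $M$ with a witness $w$, and an iteration is built in $\omega_1$ rounds.

In each round Bad presents countable transitive models $N_0\in N_1\in\cdots$, where $N_0$ is the current iterate. They have the same $\omega_1$, and all regard the current image of $w$ as a witness. Their towers satisfy $\mathbb Q_0\subset\mathbb Q_1\subset\cdots$, with maximal antichains preserved. Bad also presents a condition in $\bigcup_i\mathbb Q_i$. Player Good answers with a filter on $\bigcup_i\mathbb Q_i$ that contains this condition and meets all maximal antichains in $\bigcup_iN_i$. Its trace on $\mathbb Q_0$ gives the next ultrapower, after which Bad adds countably many steps. Good wins unless the play produces a full iteration $j$ such that $j(w)$ is not a witness.

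**Fact 1.1** [SZ, Corollary 1.17]. *Let $\phi$ be a $\Sigma_2$ consequence of $\lozenge$. Then $\phi$ is $\Pi_2$-compact if the following are provable.*

1. *If $\phi$ holds, every iterable $M$ with a witness $w$ has a full iteration $j$ such that $j(w)$ is a witness.*
2. *If $\lozenge$ holds, Good has a winning strategy in $\mathcal G_\phi$.*

### 1.1. Refuting compactness

The following is the criterion of [SZ, Subsection 1.3].

**Lemma 1.2.** *Let $\psi_0,\psi_1$ be $\Pi_2$ sentences. Suppose ZFC proves that each $\phi\wedge\psi_i$ can be forced, and that $\psi_0\wedge\psi_1$ implies $\neg\phi$. Then $\phi$ is not $\Pi_2$-compact.*

*Proof.* With a proper class of Woodin cardinals, the determinacy and large cardinal hypotheses of (A) and (B) hold in all forcing extensions, and the theory of $L(\mathbb R)$ is the same in all of them [L2]. So $L(\mathbb R)^{P_\phi}$ would satisfy ZFC, $\phi$, $\psi_0$ and $\psi_1$. ∎

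## 2. Uniformity of the meager ideal

According to [SZ, Example 1.26], clause (2) of Fact 1.1 fails if arbitrary nonmeager sets are taken as witnesses. We use witnesses with additional closure properties.

### 2.0. The combinatorics of non(𝓜)

Say that $f,g\in\omega^\omega$ *meet* if $f(n)=g(n)$ for infinitely many $n$. Partition $\omega$ into intervals $I_n$ of size $n+1$, and code $\omega^{I_n}$ bijectively by integers. Let $f^*(n)$ be the code of $f\restriction I_n$.

A function $y$ *merges* $Z\subset\omega^\omega$ if for each $z\in Z$ and almost all $n$, $y$ agrees somewhere on $I_n$ with the function coded by $z(n)$. Every countable $Z$ is merged by some $y$: devote the $i$-th point of each $I_n$ to the $i$-th member of $Z$. If $y$ merges $Z$ and a member of $Z$ meets $f^*$, then $y$ meets $f$.

**Definition 2.1.** A *witness* is a sequence $w:\omega_1\to\omega^\omega$ such that

1. $\mathrm{rng}(w)$ is closed under joins and Turing reducibility;
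2. $w(\alpha)$ merges $\{w(\beta):\beta<\alpha\}$ for every limit $\alpha$;
3. every $f\in\omega^\omega$ meets some $w(\alpha)$.

Clauses (1) and (2) are $\Sigma_0$, so they are preserved by iterations. Part (c) of the next lemma is Bartoszyński's argument [Ba1]. That $\mathrm{non}(\mathcal M)=\aleph_1$ gives a sequence with the tail property in (b) is due to Guzmán [G].

**Lemma 2.2.** *(a) A witness exists if and only if $\mathrm{non}(\mathcal M)=\aleph_1$. Moreover, if $w$ is a witness, then (b) each $f$ meets $w(\alpha)$ for all large limit $\alpha$, and (c) $\mathrm{rng}(w)$ is nonmeager.*

*Proof.* For (b), apply (3) to $f^*$.

For (c), by (1) it is enough to find a member of $\mathrm{rng}(w)\cap2^\omega$ outside a given meager set $F\subset2^\omega$. There are $x\in2^\omega$ and $h\in\omega^\omega$ such that no member of $F$ agrees with $x$ on infinitely many intervals $[m,h(m))$. Choose an increasing $z\in\mathrm{rng}(w)$ with $z(m)>m$ always and $z(m)\ge h(m)$ infinitely often. Put $k_0=0$, $k_{i+1}=z(k_i)$ and $B_i=[k_i,k_{i+2})$. Infinitely many $B_i$ include an interval $[m,h(m))$.

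Let $f(n)$ code $3n+1$ pairs $\langle i,x\restriction B_i\rangle$ with distinct such indices $i\ge n$, and let $z'\in\mathrm{rng}(w)$ meet $f$. Define $y$ recursively in $z,z'$ as follows. At step $n$, suppose $z'(n)$ codes $3n+1$ pairs $\langle i,s_i\rangle$ with distinct $i\ge n$ and $s_i\in2^{B_i}$. Then copy into $y$ one $s_i$ whose block is disjoint from the at most $n$ blocks used earlier. Put $y=0$ elsewhere. Then $y\in\mathrm{rng}(w)\setminus F$.

One direction of (a) follows from (c). Conversely, the functions that do not meet a fixed $f$ form a meager set. So a nonmeager set of size $\aleph_1$ satisfies (3), and we close it off under (1) and (2) in $\omega_1$ steps. ∎

### 2.1. A model for non(𝓜) = ℵ₁

The idea of building two iterations at once comes from the treatment of $\mathfrak b$ in [SZ, Lemma 5.8].

**Optimal Iteration Lemma 2.3.** *Assume $\mathrm{non}(\mathcal M)=\aleph_1$. Every iterable $M$ with a witness $w$ has a full iteration $j$ such that $j(w)$ is a witness.*

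*Proof.* Fix pairs $\langle g^0_\alpha,g^1_\alpha\rangle$, $\alpha<\omega_1$, such that for all $f^0,f^1$ there is $\alpha$ with $\langle g^0_\alpha(n),g^1_\alpha(n)\rangle=\langle f^0(n),f^1(n)\rangle$ for infinitely many $n$. We build two full iterations $j^0,j^1$ of $M$.

At stage $\alpha$ we have models $M^i$ and conditions $a^i$ prescribed by the bookkeeping, for $i=0,1$. The reals of $M^i$ form a countable set in its generic ultrapower. By Lemma 2.2(c), $M^i$ therefore has a name $\dot c^i$ for a term of the image of the witness that is Cohen over $M^i$.

Call $s\in\omega^{<\omega}$ *free* for a condition $a$ if each extension of $s$ is forced to be an initial segment of $\dot c^i$ by some condition below $a$. Every condition has arbitrarily long free sequences, since otherwise it would force $\dot c^i$ into a nowhere dense set coded in $M^i$.

Choose a sequence of length $m_0$ free for $a^0$, and one of length $m_1>m_0$ free for $a^1$. Strengthen $a^0$ to force that $\dot c^0$ agrees with $g^0_\alpha$ on $[m_0,m_1)$, and to meet the next dense set of $M^0$. Choose a free sequence for the new condition, of length $m_2>m_1$. Now strengthen $a^1$ in the same way on $[m_1,m_2)$, and continue alternately. This gives generic filters and reals $c^i_\alpha\in\mathrm{rng}(j^i(w))$ such that, for almost all $n$,
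$$c^0_\alpha(n)=g^0_\alpha(n)\quad\text{or}\quad c^1_\alpha(n)=g^1_\alpha(n).$$

Suppose that for both $i$ some $f^i$ meets no term of $j^i(w)$. Take $\alpha$ for the pair $f^0,f^1$. Then $c^i_\alpha$ meets $f^i$ for some $i$, a contradiction. So one of $j^0(w),j^1(w)$ is a witness. ∎

**Strategic Iteration Lemma 2.4.** *Assume CH. Good has a winning strategy in $\mathcal G_{\mathrm{non}(\mathcal M)=\aleph_1}$.*

*Proof.* Enumerate $\omega^\omega$ so that each round is assigned one function $f$. Suppose Bad has played $\langle N_i:i\in\omega\rangle$, with current witness $w$ and $\theta=\omega_1^{N_0}$. It is enough to find a legal filter for which the $\theta$-th term of the image of $w$ meets $f$.

Let $a\in\mathbb Q_i$, where we may assume that $x\cap\theta$ is an ordinal for all $x\in a$ and that $\theta\subset\bigcup a$. Put
$$a_{n,k}=\{x\in a:w(x\cap\theta)(n)=k\}.$$
For infinitely many $n$, all the systems $a_{n,k}$, $k\in\omega$, are stationary in $N_i$. Otherwise $N_i$ contains a function $f'$ such that $a_{n,f'(n)}$ is nonstationary for almost all $n$. Then, in $N_i$, stationarily many $w(\alpha)$ fail to meet $f'$, contrary to Lemma 2.2(b).

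So $a_{n,f(n)}$ is a condition for arbitrarily large $n$. It lies below the condition $\{\alpha<\theta:w(\alpha)(n)=f(n)\}$ of $\mathbb Q_0$, which forces that the $\theta$-th term takes the value $f(n)$ at $n$. Good alternates such steps with steps meeting the countably many maximal antichains. ∎

**Conclusion 2.5.** *The sentence $\mathrm{non}(\mathcal M)=\aleph_1$ is $\Pi_2$-compact,* by Fact 1.1. This proves Theorem 0.1.

## 3. Uniformity of the null ideal

In this section we prove Theorem 0.3. Bartoszyński and Shelah [BS] made all perfectly meager sets universally null, but in their model all sets of size $\aleph_1$ are null.

We add Cohen reals $c_\zeta$, $\zeta<\omega_2$, each coding a null set, and then partial random reals $x_\gamma$, $\gamma<\omega_1$. The $x_\gamma$ will form a nonnull set. From the viewpoint of a suitable countable model, however, $x_\gamma$ is generic for a countable poset. This keeps Borel functions from sending it to a new point of a $\lambda$-set. We finish by showing that an old real can escape the null set coded by $c_\zeta$ only by being such a Borel image.

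Partial random reals with nontransitive memory come from Shelah [S1, S2]. Our use of ultrafilters is related to the limits in [S1, GMS] and to the Y-c.c. property of [CZ].

### 3.0. The forcing

By a preliminary forcing, assume $\lozenge$ and $2^{\aleph_1}=\aleph_2$.

**Lemma 3.1.** *There are $\delta_\gamma<\omega_1$ and $A_\gamma\subset\omega_2$, for $\gamma<\omega_1$, with the following property. If $\xi<\omega_2$, $A\subset\xi+1$, $\delta<\omega_1$ and $\langle E_\gamma\rangle$ is a filtration of $\xi+1$, then stationarily many $\gamma$ satisfy $\delta_\gamma=\delta$ and $A_\gamma\cap E_\gamma=A\cap E_\gamma$.*

*Proof.* Let $\lozenge$ guess $\delta$ together with the pullback of $\langle\xi+1,<,A\rangle$ under a surjection from $\omega_1$. This gives $\delta_\gamma$ and $a_\gamma\subset\omega_1$ such that, for any data as above, stationarily many $\gamma$ satisfy $\delta_\gamma=\delta$ and $a_\gamma=\{\mathrm{otp}(E_\gamma\cap\zeta):\zeta\in A\cap E_\gamma\}$. Fix a filtration $\langle E^\zeta_\gamma\rangle$ of each $\zeta<\omega_2$, and put $\zeta\in A_\gamma$ if $\mathrm{otp}(E^\zeta_\gamma)\in a_\gamma$. This works because, for club many $\gamma$, $E^\zeta_\gamma=E_\gamma\cap\zeta$ for all $\zeta\in E_\gamma$. ∎

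Let $\mathcal C_n$ be the set of clopen subsets of $2^\omega$ of measure $2^{-n}$. We use variables $c_\zeta$ ranging over $\prod_n\mathcal C_n$ and $x_\gamma$ ranging over $2^\omega$. A *term* is a code for a Borel function of countably many of these variables whose values are closed subsets of $2^\omega$. It is a *$\xi$-term* if it mentions $c_\zeta$ only for $\zeta<\xi$. For $\xi<\omega_2$ there are $\aleph_1$ many $\xi$-terms. We often use the same letter for a term and its value.

Fix a large regular $\chi$ and a wellordering $<^*$ of $H_\chi$. Fix also an enumeration of $H_{\aleph_2}$ in type $\omega_2$ that lists each element cofinally often. By recursion on $\xi<\omega_2$ choose continuous chains $\langle N^\xi_\delta:\delta<\omega_1\rangle$ of countable elementary submodels of $\langle H_\chi,\in,<^*\rangle$ such that

- $N^\xi_0$ contains $\xi$, the enumeration, the sequence of Lemma 3.1 and the sequence of all earlier chains;
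- $\langle N^\xi_\epsilon:\epsilon\le\delta\rangle\in N^\xi_{\delta+1}$.

Let $C^\xi$ be the club $\{\delta:N^\xi_\delta\cap\omega_1=\delta\}$, and let $\tau^\xi_\delta$ be the set of $\xi$-terms in $N^\xi_\delta$. If $\delta\in C^\xi$ and $\zeta\in N^\xi_\delta\cap\xi$, then $N^\zeta_\delta=N^\xi_\delta\cap\bigcup_\epsilon N^\zeta_\epsilon$ by elementarity. Hence:

**(a)** In this situation $\delta\in C^\zeta$, and $N^\zeta_\delta$ and $N^\xi_\delta$ contain the same ordinals $\le\zeta$ and the same $\zeta$-terms.

**Definition 3.2.** The ordinal $\gamma$ is *active at $\xi$* if $\delta_\gamma<\gamma$, both belong to $C^\xi$, and
$$A_\gamma\cap N^\xi_\gamma\cap(\xi+1)=N^\xi_{\delta_\gamma}\cap(\xi+1).$$

Activity at $\zeta$ requires $\zeta\in A_\gamma$. So Lemma 3.1 and (a) give:

**(b)** For each $\delta\in C^\xi$, some $\gamma$ with $\delta_\gamma=\delta$ is active at $\xi$. If $\gamma$ is active at $\xi$ and $\zeta\in N^\xi_\gamma\cap\xi$, then $\gamma$ is active at $\zeta$ if and only if $\zeta\in N^\xi_{\delta_\gamma}$.

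**Definition 3.3.** The following expressions are *atoms*.

- "$x_\gamma\in u$" for clopen $u$. It is *new at* $0$.
- "$c_\zeta(n)=J$" for $J\in\mathcal C_n$. It is *new at* $\zeta+1$.
- "$x_\gamma\in t$", where $\gamma$ is active at $\xi$ and $t\in\tau^\xi_{\delta_\gamma}$. It is *new at* $\xi$.

An atom may be new at several ordinals. A *$\xi$-atom* is one that is new at some ordinal $\le\xi$. For a finite set $p$ of atoms, $\mathrm{supp}(p)$ is the set of $\gamma$ such that $p$ contains an atom "$x_\gamma\in t$". The term $p(\gamma)$ is the intersection of these $t$, or $2^\omega$ if there are none. We obtain $p\restriction\gamma$ by deleting the atoms "$x_\beta\in t$" with $\beta\ge\gamma$.

For $\xi\le\omega_2$ and $\gamma\le\omega_1$, the poset $P_{\xi,\gamma}$ consists of finite sets $p=p\restriction\gamma$ of $\xi$-atoms, ordered by reverse inclusion.

- $P_{\xi,0}$ is the set of consistent finite sets of $\xi$-atoms of the second kind.
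- $p\in P_{\xi,\gamma+1}$ if $p\restriction\gamma$ belongs to $P_{\xi,\gamma}$ and does not force $p(\gamma)$ to be null.
- At limit $\gamma$ we take unions.

Put $P_\xi=P_{\xi,\omega_1}$ and $P=P_{\omega_2}$. A term $t$ is *allowed at $\gamma$ in $P_\xi$* if "$x_\gamma\in t$" is a $\xi$-atom.

Thus $P_\xi$ is equivalent to Cohen forcing followed by a finite support iteration. The $\gamma$-th iterand consists of the positive finite intersections of values of allowed terms. It is $\sigma$-linked, so $P_\xi$ is c.c.c.

If a closed set $K$ meets a condition of this iterand in a null set, then intersecting the condition with a suitable clopen set makes it disjoint from $K$. Hence:

**(c)** The generic filter consists exactly of the finite sets of $\xi$-atoms that are true of the generic reals. In particular, if $x_\gamma$ lies in the values of finitely many allowed terms, their intersection is positive.

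By (c) and the c.c.c., every closed set in the extension is the value of a term. Next, apply (a) and (b) to the least $\ell$ for which a given term is an $\ell$-term. We get:

**(d)** If $\gamma$ is active at $\xi$ and $\eta\le\xi$, every $\eta$-term in $N^\xi_{\delta_\gamma}$ is allowed at $\gamma$ in $P_\eta$.

In particular, let $\zeta\in N^\xi_{\delta_\gamma}\cap\xi$ and let $G\subset P_\zeta$ be generic. Then every closed set coded in $N^\xi_{\delta_\gamma}[G]$ is the value of an allowed term. So $x_\gamma$ is random over this model. Any Borel set of the model that contains $x_\gamma$ therefore has a closed subset in the model that contains $x_\gamma$.

**Lemma 3.4.** *$P$ forces that $\{x_\gamma:\gamma<\omega_1\}$ is not null.*

*Proof.* Given a name for a null set, take terms $t_i$ for closed sets disjoint from it whose measures tend to $1$. They all lie in some $\tau^\xi_\delta$ with $\delta\in C^\xi$. Take $\gamma$ active at $\xi$ with $\delta_\gamma=\delta$. By genericity $x_\gamma$ belongs to some $t_i$. ∎

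### 3.1. Complete embeddings

**Lemma 3.5.** *$P_{\zeta,\gamma}\lessdot P_{\xi,\gamma}$ whenever $\zeta\le\xi\le\omega_2$ and $\gamma\le\omega_1$.*

The proof uses a construction that will be needed twice more. Up to stage $\gamma$, this construction relies only on $P_{\zeta,\beta}\lessdot P_{\xi,\beta}$ for $\beta<\gamma$. That hypothesis already implies that a set of $\zeta$-atoms belongs to $P_{\zeta,\gamma}$ if and only if it belongs to $P_{\xi,\gamma}$.

Call $p\in P_\xi$ *nice* if there are nonempty clopen sets $u_\gamma$ and rationals $\varepsilon_\gamma>0$, for $\gamma\in\mathrm{supp}(p)$, such that $\sum\varepsilon_\gamma<1/2$, the atom "$x_\gamma\in u_\gamma$" is in $p$, and
$$p\restriction\gamma\Vdash\mu(u_\gamma\setminus p(\gamma))\le\varepsilon_\gamma^2\,\mu(u_\gamma).$$
By the Lebesgue density theorem and induction on $\gamma$, nice conditions with $\sum\varepsilon_\beta$ as small as we wish are dense in $P_{\xi,\gamma}$.

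**The construction.** Let $\xi$ be a successor or have cofinality $\omega$, and let $p\in P_\xi$ be nice. For all large $\zeta\in N^\xi_0\cap\xi$ we can write $p=r\cup q$, where $r$ is the set of $\zeta$-atoms of $p$ and all atoms of $q$ are new at $\xi$. In the successor case take $\zeta=\xi-1$. Let $G\subset P_\zeta$ be generic and put $G\restriction\beta=G\cap P_{\zeta,\beta}$.

We define an increasing sequence of ultrafilters $F_\beta\in V[G\restriction\beta]$ on the ground model algebras $RO(P_{\xi,\beta})$, identifying conditions with their Boolean values. We require that $F_\beta$ include $G\restriction\beta$ and all earlier ultrafilters, and that it contain $q\restriction\beta$ whenever this is possible. We always use the $<^*$-least name for such an ultrafilter.

The recursion can be continued. If $s\in G\restriction(\beta+1)$, then a member of $G\restriction\beta$ extending $s\restriction\beta$ forces $s(\beta)$ to be positive, so $s$ is compatible with all of $F_\beta$. Note also that $q\restriction0\in F_0$.

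If $\beta<\delta\in C^\xi$, then $P_{\xi,\beta}$ and $q\restriction\beta$ belong to $N^\xi_\delta$. Therefore $F_\beta\in N^\xi_\delta[G]$, uniformly in $q\restriction\beta$. It matters here that the definition does not mention $r$.

Let $K$ be a $\xi$-term, and let $\beta$ be least such that $K$ mentions only $x_{\beta'}$ with $\beta'<\beta$. For a name $\dot a$ for a real in $[0,1]$, let $\lim_F\dot a$ be the supremum of the rationals $s$ with $\|\dot a\ge s\|\in F$. The function $u\mapsto\lim_{F_\beta}\mu(u\cap K)$ on clopen sets extends to a Borel measure $\nu_K\le\mu$. Let
$$K^F=\{z:\liminf_k2^k\nu_K([z\restriction k])>0\}$$
be the set where its density is positive.

**(e)** If $K\in\tau^\xi_\delta$ and $\delta\in C^\xi$, then $K^F$ is coded in $N^\xi_\delta[G]$. If $\gamma\ge\beta$ and $L$ is a $\zeta$-term mentioning only $x_{\beta'}$ with $\beta'<\gamma$, then $\nu_K(L)=\lim_{F_\gamma}\mu(L\cap K)$. In particular, if $\mu(L\cap K^F)>0$, then $\|L\cap K\text{ is positive}\|\in F_\gamma$.

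The equality holds because members of $G\restriction\gamma\subset F_\gamma$ decide arbitrarily good clopen approximations to $L$.

For $\gamma\in\mathrm{supp}(q)$, let $Z_\gamma=u_\gamma\setminus q(\gamma)^F$ if this set has measure at most $\varepsilon_\gamma^2\mu(u_\gamma)$, and let $Z_\gamma=\emptyset$ otherwise. It is coded in $N^\xi_{\delta_\gamma}[G]$, and hence in $V[G\restriction\gamma]$.

**Claim 3.6.** *Suppose that $r\restriction\gamma\in G$ and that $x_\beta\notin Z_\beta$ for all $\beta\in\mathrm{supp}(q)\cap\gamma$. Then $p\restriction\gamma\in F_\gamma$. If $\gamma\in\mathrm{supp}(p)$, then also $\mu(u_\gamma\setminus r(\gamma))\le\varepsilon_\gamma^2\mu(u_\gamma)$ in $V[G]$.*

*Proof.* The second assertion follows from the first, since a member of $G\restriction\gamma$ forcing the opposite inequality would be incompatible with $p\restriction\gamma$.

We prove the first by induction. The only nontrivial step is from $\gamma$ to $\gamma+1$ with $\gamma\in\mathrm{supp}(q)$. Since $p\restriction\gamma\in F_\gamma$, we have $\nu_{q(\gamma)}(u_\gamma)\ge(1-\varepsilon_\gamma^2)\mu(u_\gamma)$. So $Z_\gamma=u_\gamma\setminus q(\gamma)^F$, and therefore $x_\gamma\in q(\gamma)^F$. By (d), $x_\gamma$ lies in a closed set $L\subset q(\gamma)^F$ that is allowed at $\gamma$ in $P_\zeta$.

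Let $s\in G\restriction(\gamma+1)$. By (c), $s(\gamma)\cap L$ is positive. By (e), $\|s(\gamma)\cap q(\gamma)\text{ is positive}\|\in F_\gamma$. Hence $s\cup q\restriction(\gamma+1)$ is a condition compatible with all of $F_\gamma$. It follows that $q\restriction(\gamma+1)$ is put into $F_{\gamma+1}$. ∎

**Claim 3.7.** *If $p\in P_{\xi,\gamma}$, then $G$ can be chosen so that $p\in F_\gamma$.*

*Proof.* Start below $r\restriction0$, and go through $\mathrm{supp}(p)$ in increasing order, maintaining the hypothesis of Claim 3.6. At $\beta$, the set $r(\beta)$ is positive by that claim. If $\beta\notin\mathrm{supp}(q)$, take $x_\beta$ generic below it. If $\beta\in\mathrm{supp}(q)$, then $r(\beta)\setminus Z_\beta$ has positive measure. Choose a closed set $L$ in $N^\xi_{\delta_\beta}[G]$, disjoint from $Z_\beta$, such that $r(\beta)\cap L$ is positive. Take $x_\beta$ generic below this intersection. ∎

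*Proof of Lemma 3.5.* Use induction on $\xi$, and for fixed $\xi$ on $\gamma$. As noted above, the inclusion preserves incompatibility. By the induction on $\xi$, it is enough to find reductions of a nice $p\in P_{\xi,\gamma}$ to $P_{\zeta,\gamma}$ for arbitrarily large $\zeta<\xi$.

If $\xi$ has uncountable cofinality, then $p\in P_{\zeta,\gamma}$ for all large $\zeta<\xi$, by (d) or because $\xi=\omega_2$. Otherwise Claim 3.7 gives a condition forcing that $p$ is compatible with every member of $G\restriction\gamma$. This condition is a reduction. ∎

### 3.2. Genericity over countable models

Let $G\subset P_\zeta$ be generic, let $e\in P/G$, and let $K$ be a term. A *shadow* of $(e,K)$ is a positive set $L\in V[G]$ such that for no positive $L'\subset L$ in $V[G]$ does $e$ force in $P/G$ that $L'\cap K$ is null. By Lemma 3.5, this can be computed in any $P_\eta$ large enough for $\zeta$, $e$ and $K$.

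**Lemma 3.8.** *Let $\delta\in C^\xi$, $\zeta\in N^\xi_\delta\cap(\xi+1)$ and $K\in\tau^\xi_\delta$. Suppose $e\in P$ forces that $K$ is positive. Whenever $G\subset P_\zeta$ is generic and $e\in P/G$, the value of some term in $\tau^\zeta_\delta$ is a shadow of $(e,K)$.*

*Proof.* Use induction on $\xi$. If $\xi=\zeta$, take $K$ itself. If $\xi>\zeta$ has uncountable cofinality, then $K\in\tau^{\zeta'}_\delta$ for some $\zeta'\in N^\xi_\delta\cap[\zeta,\xi)$, and the induction hypothesis applies by (a).

In the remaining case it suffices to find, for each $e$, one $G$ with $e\in P/G$ for which the conclusion holds. Indeed, if some $s\in P_\zeta$ forced a failure, we could apply this to $e\cup s$.

Take a nice $p\in P_\xi$ below a reduction of $e$ that forces a positive rational lower bound on $\mu(K)$. Run the construction for a large $\zeta'\in N^\xi_0\cap[\zeta,\xi)$, and choose $G'\subset P_{\zeta'}$ with $p\in F_{\omega_1}$. Then $K^F$ has positive measure. By (a) and (e), some $L\in\tau^{\zeta'}_\delta$ evaluates to a positive subset of $K^F$.

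For every positive $L'\subset L$ in $V[G']$, the meet of $p$ and $\|L'\cap K\text{ is positive}\|$ belongs to $F_{\omega_1}$. So this meet is compatible with all of $G'$. Thus $L$ is a shadow of $(e,K)$ over $V[G']$. Let $e'\in G'$ force this. The induction hypothesis gives a shadow of $(e',L)$ over $V[G'\cap P_\zeta]$, and this is also a shadow of $(e,K)$. ∎

**Lemma 3.9.** *Let $\gamma$ be active at $\xi$, and put $N=N^\xi_{\delta_\gamma}$ and $N'=N^\xi_\gamma$. Let $\eta\in N'\cap\xi$, and let $G_\eta\subset P_\eta$ be generic. Let $\mathcal T_\eta$ be the set of positive values of $\eta$-terms in $N$, ordered by inclusion. Then $x_\gamma\in\bigcup D$ for every dense $D\subset\mathcal T_\eta$ in $N'[G_\eta]$.*

*Proof.* Note that $N\in N'$, and that $D$ is countable and lies in $V[G_\eta\restriction\gamma]$. Use induction on $\eta$.

For $\eta=0$, the poset $\mathcal T_0$ is the $\gamma$-th iterand. If $\eta$ has uncountable cofinality, then $\mathcal T_\eta=\mathcal T_{\eta'}$ and $D\in N'[G_{\eta'}]$ for some $\eta'\in N'\cap\eta$.

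Now let $\eta$ be a successor or have cofinality $\omega$. Let $\dot D\in N'$ name a dense set, and let $p\in P_{\eta,\gamma+1}$. We must extend $p$ to force $x_\gamma\in\bigcup\dot D$. There are arbitrarily large $\eta'\in N'\cap\eta$ such that
$$\eta'\in N\quad\text{or}\quad N\cap(\eta',\eta]=\emptyset.$$
Choose one so that $p=r\cup q$, with $r\in P_{\eta'}$ and all atoms of $q$ new at $\eta$. Then $q\restriction\gamma\in N'$. By (b), $K=q(\gamma)$ is an $\eta$-term in $N$.

Take a generic $G\subset P_{\eta'}$ with $p\in P_\eta/G$, so that $r\in G$. Let $D^*\in N'[G]$ be the set of $L\in\mathcal T_{\eta'}$ satisfying one of the following.

1. $q\restriction\gamma$ forces in $P_\eta/G$ that $L\cap K$ is null.
2. $L$ is a shadow of some $(e,K')$, where $K'$ is an $\eta$-term in $N$, and $e\in P_\eta/G$ extends $q\restriction\gamma$ and forces both $K'\subset K$ and $K'\in\dot D$.

The set $D^*$ is dense. Suppose $L_0\in\mathcal T_{\eta'}$ fails (1). Then there are $e,K'$ as in (2) such that $e$ also forces $K'\subset L_0$. The pair $(e,K')$ has a shadow $L\in\mathcal T_{\eta'}$. If $\eta'\in N$, this is Lemma 3.8; otherwise $K'$ is itself an $\eta'$-term. Necessarily $L\setminus L_0$ is null, so $L\cap L_0\in D^*$.

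By the induction hypothesis, $x_\gamma\in L$ for some $L\in D^*$. In an extension of $V[G]$ by a generic filter containing $p$ we have $x_\gamma\in L\cap K$, so (c) and (d) exclude (1). Thus (2) holds, and by elementarity we may take $e\in N'$. Then $e\in P_{\eta,\gamma}$.

By (c), $L\cap r(\gamma)$ is a positive subset of the shadow $L$. Hence $e\cup r\restriction\gamma$ does not force $r(\gamma)\cap K'$ to be null. So $e\cup p\cup\{\text{“}x_\gamma\in K'\text{”}\}$ is a condition, and it is as required. ∎

**Corollary 3.10.** *Let $\gamma$ be active at $\xi=\zeta+1$, and let $G\subset P_\zeta$ be generic. Suppose $Y\in N^\xi_\gamma[G]$ is a $\lambda$-set in $V[G]$, and $f$ is a Borel function coded in $N^\xi_\gamma[G]$. If $f(x_\gamma)\in Y$, then $f(x_\gamma)\in V[G\restriction\gamma]$.*

*Proof.* Work in $V[G]$, with $N,N'$ as above. Let $X$ be the set of reals random over $N[G]$. The countable family $\mathcal T_\zeta$ is a base for a topology on $X$ that refines the usual one. By Lemma 3.9, the point $x_\gamma\in X$ avoids all meager subsets of this space that lie in $N'[G]$.

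Choose the following objects in $N'[G]$:

- a comeager set $X_0\subset X$ on which $f$ is continuous;
- a countable dense subset $E$ of $X_0\cap f^{-1}Y$;
- open sets $O_i\subset2^\omega$ with $Y\cap\bigcap_iO_i=f[E]$.

Let $U_i\subset X$ be open with $U_i\cap X_0=f^{-1}O_i\cap X_0$. Since $E\subset U_i$, the set $X_0\cap f^{-1}(Y\setminus O_i)$ is contained in the boundary of $U_i$. So it is nowhere dense, and $x_\gamma$ avoids it. Hence $f(x_\gamma)\in f[E]\subset N'[G]$. All reals of $N'[G]$ lie in $V[G\restriction\gamma]$. ∎

### 3.3. Covering the λ-sets

**Lemma 3.11.** *Let $\xi=\zeta+1$, and let $\dot Y\in N^\xi_0$ be a $P_\zeta$-name for a $\lambda$-set. Then $P_\xi$ forces that every member of $\dot Y$ belongs to infinitely many $c_\zeta(n)$.*

*Proof.* Suppose not. Let $\alpha<\omega_1$ be least such that, in some $P_\xi$-extension, a real $y\in Y$ of the $P_{\zeta,\alpha}$-extension lies in only finitely many $c_\zeta(n)$.

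Choose a $P_{\zeta,\alpha}$-name $\dot y$, an integer $n_0$ and a nice $p=r\cup q\in P_{\xi,\alpha}$ such that

- $p$ forces $\dot y\notin c_\zeta(n)$ for all $n\ge n_0$;
- $r$ forces that some condition in the remainder of $P_\zeta$ forces $\dot y\in\dot Y$.

Fix $n\ge n_0$ such that $p$ has no atom "$c_\zeta(n)=J$". Put $d=\mathrm{supp}(q)$. For $J\in\mathcal C_n$, the condition $p_J=p\cup\{\text{“}c_\zeta(n)=J\text{”}\}$ is nice, with the same $u_\gamma$ and $\varepsilon_\gamma$. Let $Z^J_\gamma$ be the sets that the construction assigns to $p_J$. By the uniformity of the construction, $\langle Z^J_\gamma:J\in\mathcal C_n\rangle$ is coded in $N^\xi_{\delta_\gamma}[G]$.

For $k\ge n$, let $\mathcal C_{n,k}$ consist of those $J\in\mathcal C_n$ that are unions of cylinders of length $k$. For $\gamma\in d$ put
$$S_{\gamma,k}=\{z\in u_\gamma: z\in Z^J_\gamma\text{ for at most }\varepsilon_\gamma|\mathcal C_{n,k}|\text{ sets }J\in\mathcal C_{n,k}\},\qquad E_\gamma=\{k:x_\gamma\in S_{\gamma,k}\}.$$
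By Markov's inequality, $\mu(u_\gamma\setminus S_{\gamma,k})\le\varepsilon_\gamma\mu(u_\gamma)$.

**Claim 3.12.** *There is a generic $G\subset P_\zeta$ containing $r$ such that $y\in Y$ and $\bigcap_{\gamma\in d}E_\gamma$ is infinite.*

*Proof.* Define increasing nonprincipal ultrafilters $U_\beta\in V[G\restriction\beta]$ on $\omega$ by $<^*$-least names. For $\gamma\in d$, put $E_\gamma$ into $U_{\gamma+1}$ whenever this is possible. As before, $U_\beta\in N^\xi_\delta[G]$ for $\beta<\delta\in C^\xi$.

For $\gamma\in d$, the sequence $\langle S_{\gamma,k}\rangle_k$ lies in $V[G\restriction\beta]$ for some $\beta<\delta_\gamma$. The function $u\mapsto\lim_{U_\beta}\mu(u\cap S_{\gamma,k})$ on clopen sets extends to a measure $\le\mu$. Let $S_\gamma$ be the set where its density is positive. Then $S_\gamma$ is coded in $N^\xi_{\delta_\gamma}[G]$, and $\mu(u_\gamma\setminus S_\gamma)\le\varepsilon_\gamma\mu(u_\gamma)$. By clopen approximation, $\lim_{U_\gamma}\mu(L'\cap S_{\gamma,k})>0$ for every positive $L'\subset S_\gamma$ in $V[G\restriction\gamma]$.

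Choose $G$ along $\mathrm{supp}(p)$. On reaching $\gamma$, assume that $r\restriction\gamma\in G$ and that $E_\beta\in U_\gamma$ for all $\beta\in d\cap\gamma$. Take $k$ in all these $E_\beta$. Since $\sum\varepsilon_\beta<1/2$, some $J\in\mathcal C_{n,k}$ satisfies $x_\beta\notin Z^J_\beta$ for all $\beta\in d\cap\gamma$. Claim 3.6 for $p_J$ gives $\mu(u_\gamma\setminus r(\gamma))\le\varepsilon_\gamma^2\mu(u_\gamma)$.

If $\gamma\notin d$, take $x_\gamma$ generic below $r(\gamma)$. If $\gamma\in d$, choose a closed $L\subset S_\gamma$ in $N^\xi_{\delta_\gamma}[G]$ with $L\cap r(\gamma)$ positive, and take $x_\gamma$ generic below this intersection. For each $E\in U_\gamma$, any stronger condition of the iterand meets some $S_{\gamma,k}$ with $k\in E$ in positive measure. By (d), it can then be shrunk into that $S_{\gamma,k}$. So $E_\gamma$ meets every member of $U_\gamma$, and $E_\gamma\in U_{\gamma+1}$.

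Finally, choose $G$ beyond $\alpha$ so that $y\in Y$. ∎

Fix such a $G$, and let
$$\mathcal S=\{J\in\mathcal C_n:x_\gamma\notin Z^J_\gamma\text{ for all }\gamma\in d\}.$$
For $J\in\mathcal S$, Claim 3.6 gives $p_J\in P_\xi/G$, and so $y\notin J$. Thus $y\in B=2^\omega\setminus\bigcup\mathcal S$. In particular $d\ne\emptyset$.

For infinitely many $k$, at least half of $\mathcal C_{n,k}$ lies in $\mathcal S$. On the other hand, given $2^n$ distinct reals and a large $k$, the proportion of $J\in\mathcal C_{n,k}$ missing all of them is at most $(1-2^{-n})^{2^n}<1/2$. Therefore $B$ is finite.

Let $\gamma=\max d$. All the data defining $B$, except $x_\gamma$, belong to $N^\xi_\gamma[G]$. So $B$ is the value at $x_\gamma$ of a Borel function into the closed sets, coded in that model. For some $i$, the real $y$ is the lexicographically $i$-th point of $B$. Hence $y=f(x_\gamma)$ for a Borel function $f$ coded in $N^\xi_\gamma[G]$. By Corollary 3.10, $y\in V[G\restriction\gamma]$. Since $\gamma<\alpha$ and $p\in P_\xi/G$, this contradicts the minimality of $\alpha$. ∎

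*Proof of Theorem 0.3.* Force with $P$. By Lemma 3.4, $\mathrm{non}(\mathcal N)=\aleph_1$. A set $Y=\{y_\alpha:\alpha<\omega_1\}$ is a $\lambda$-set if and only if there are $G_\delta$ sets $O_\alpha$ with $O_\alpha\cap Y=\{y_\beta:\beta<\alpha\}$. By the c.c.c., the two sequences have a name in $H_{\aleph_2}$ that is a $P_\zeta$-name for all large $\zeta$. Choose such a $\zeta$ at which this name is enumerated, so that it belongs to $N^{\zeta+1}_0$. Let $\dot Y$ name the set of the $y_\alpha$ if this is a $\lambda$-set in the $P_\zeta$-extension, and $\emptyset$ otherwise. By Lemma 3.11, the null set $\limsup_nc_\zeta(n)$ covers $Y$. ∎

**Conclusion 3.13.** *The sentence $\mathrm{non}(\mathcal N)=\aleph_1$ is not $\Pi_2$-compact.*

*Proof.* By the characterization just used, "every $\lambda$-set of size $\aleph_1$ is null" is $\Pi_2$. So is $\mathfrak b>\aleph_1$, which holds together with $\mathrm{non}(\mathcal N)=\aleph_1$ in the Laver model [JS].

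By an observation of Rothberger, every set $Y$ of size $<\mathfrak b$ is a $\lambda$-set. Given $\{a_i:i\in\omega\}\subset Y$, let $g$ dominate the functions $i\mapsto\min\{k:y(k)\ne a_i(k)\}$ for all other $y\in Y$. Then $\bigcap_m\bigcup_i[a_i\restriction(g(i)+m)]$ meets $Y$ exactly in the $a_i$. So the two sentences together imply $\mathrm{non}(\mathcal N)>\aleph_1$, and Lemma 1.2 applies. ∎

## 4. The rest of Cichoń's diagram

### 4.0. Covering of the null ideal

Let $\psi$ be the following $\Pi_2$ sentence: for every $b:\omega\to\omega\setminus\{0\}$ and every family of $\aleph_1$ sequences $S$ with $S(n)\subset b(n)$ and $|S(n)|\le2^{-n}b(n)$, there is $x\in\prod_nb(n)$ such that each $S$ in the family satisfies $x(n)\notin S(n)$ for almost all $n$.

The next lemma follows Bartoszyński's analysis of null sets [Ba2].

**Lemma 4.1.** *If $\psi$ holds and $\mathfrak b>\aleph_1$, then $\mathrm{cov}(\mathcal N)>\aleph_1$.*

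*Proof.* Consider $\aleph_1$ null sets, which we may take in the form $\{x:\exists^\infty k\ x\restriction k\in E^\alpha_k\}$ with $\sum_k2^{-k}|E^\alpha_k|<\infty$. Since $\mathfrak b>\aleph_1$, there are $0=m_0<m_1<\cdots$ such that for each $\alpha$ and almost all $n$,
$$\sum_{k>m_n}2^{-k}|E^\alpha_k|\le2^{-m_{n-1}}4^{-n-1}.$$
Write a real as a sequence of blocks $x_n\in X_n=2^{[m_n,m_{n+1})}$. Let $R^\alpha_n\subset X_{n-1}\times X_n$ be the projection of $\{x:\exists k\in(m_n,m_{n+1}]\ x\restriction k\in E^\alpha_k\}$. It has measure at most $4^{-n-1}$ for almost all $n$. We need $x$ such that, for each $\alpha$, $\langle x_{n-1},x_n\rangle\notin R^\alpha_n$ for almost all $n$.

For large $n$, all points of $X_n$ outside a set of measure $2^{-n}$ have a section of measure at most $2^{-n-1}$ in $R^\alpha_n$, and of measure at most $2^{-n-2}$ in $R^\alpha_{n+1}$. Use $\psi$ to choose the even blocks so that, for each $\alpha$, almost all of them have this property. For large odd $n$, the block $x_n$ must then avoid a set of measure at most $2^{-n}$. A second use of $\psi$ gives the odd blocks. ∎

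To force $\psi$ we use a relative of the forcing $PT_{f,g}$ of [BJ, Section 7.3].

**Definition 4.2.** The *norm* of $A\subset b(n)$ is $2^n|A|/b(n)$. Let $T\subset\bigcup_n\prod_{i<n}b(i)$ be a nonempty tree without terminal nodes, and let $T_t$ be the set of its nodes comparable with $t$. The tree is *$k$-fat above $t$* if the set of immediate successors of every node $u\supseteq t$ has norm at least $k$. The poset $Q_b$ consists of the trees that, for each $k$, are $k$-fat above all but finitely many of their nodes. It is ordered by inclusion.

Removing $S(n)$ lowers a norm by at most $1$. So the generic branch eventually avoids every ground model sequence $S$ as in $\psi$.

**Lemma 4.3.** *$Q_b$ is proper and $\omega^\omega$-bounding, and every selective ultrafilter $U$ generates an ultrafilter in the extension.*

*Proof.* We begin with a pruning observation. Let $k\ge1$, and let $T$ be $(k+1)$-fat above $t$. Suppose a set $B$ of nodes contains each $u\supseteq t$ whose immediate successors in $B$ have norm at least $k$. If $t\notin B$, then some condition below $T_t$ has no node $u\supseteq t$ in $B$, because deleting the successors in $B$ lowers each remaining norm by less than $k$.

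(i) *If $T$ is $(k+1)$-fat above $t$ and $D$ is open dense, there is $S\le T_t$, $k$-fat above $t$, with $S_u\in D$ for all $u$ in some level of $S$.* Let $B$ be the set of nodes for which such a tree exists. If $t\notin B$, prune, extend the result into $D$, and take a node above which this extension is $k$-fat. That node is in $B$, a contradiction.

Suppose $m_k$ increases, and $T_{k+1}\le T_k$ agrees with $T_k$ up to level $m_k$ and is $k$-fat above the nodes of that level. Then $\bigcap_kT_k$ is a condition. Since levels are finite, (i) and such fusions give properness and $\omega^\omega$-bounding.

(ii) *If $T$ is $(k+l+1)$-fat above $t$ and $\sigma$ is a statement, then some $S\le T_t$ either is $k$-fat above $t$ and forces $\sigma$, or is $l$-fat above $t$ and forces $\neg\sigma$.* Apply (i) with $k+l$, and argue by downward induction from the deciding level.

Now let $\dot X$ name a subset of $\omega$, and let $T$ be a condition. Call $(S,t)$ *$k$-good* if for $U$-many $i$ some condition below $S_t$ is $k$-fat above $t$ and forces $i\in\dot X$. One possibility is that $(S,t)$ is $k$-good whenever $S\le T$ is $(k+1)$-fat above $t$.

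Otherwise pruning gives $k_0$ and $S^*\le T$ such that no $(S,u)$, with $S\le S^*$ and $u$ long enough, is $k_0$-good. By (ii), such a pair is $k$-good for the complement of $\dot X$ whenever $S$ is $(k_0+k+1)$-fat above $u$.

So, after shrinking $T$ and possibly complementing $\dot X$, the following holds. For all $S\le T$, all $k$ and all large $m$, there is $A\in U$ such that each $i\in A$ is forced into $\dot X$ by some $S'\le S$ that agrees with $S$ up to level $m$ and is $k$-fat above that level.

This defines a strategy for the first player in the game where he plays sets $A_k\in U$ and his opponent picks $i_k\in A_k$; he builds a fusion sequence on the side. Since $U$ is selective, some play according to this strategy has $\{i_k:k\in\omega\}\in U$ [BJ, Section 4.5]. The fusion forces this set into $\dot X$. ∎

**Conclusion 4.4.** *The sentence $\mathrm{cov}(\mathcal N)=\aleph_1$ is not $\Pi_2$-compact.*

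*Proof.* Over a model of CH and $2^{\aleph_1}=\aleph_2$, iterate the posets $Q_b$ with countable support for $\omega_2$ steps, treating each $b$ cofinally often. The extension satisfies $\psi$.

Limits of countable support iterations of proper forcings preserve $\omega^\omega$-bounding and P-points [BJ, Chapter 6]. A selective ultrafilter that generates a P-point in an $\omega^\omega$-bounding extension generates a selective ultrafilter there. So, by induction and Lemma 4.3, a ground model selective ultrafilter $U$ generates an ultrafilter in the final model. The $\aleph_1$ null sets $\{x\in2^\omega:x\text{ is constant on }A\}$, for $A\in U$, then cover the reals.

The Laver model satisfies $\mathrm{cov}(\mathcal N)=\aleph_1<\mathfrak b$. Now apply Lemmas 4.1 and 1.2. ∎

### 4.1. The classification

*Proof of Theorem 0.2.* The five listed cardinals are provably at least $\mathfrak b$. The corresponding sentences are compact by [SZ] and Theorem 0.1.

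The other five cardinals equal $\aleph_1$ in the Laver model, where $\mathfrak b=\aleph_2$. We have treated $\mathrm{non}(\mathcal N)$ and $\mathrm{cov}(\mathcal N)$, and $\mathrm{cov}(\mathcal M)$ is [SZ, Example 1.27]. The two additivities follow from known results and Lemma 1.2, with $\mathfrak b>\aleph_1$ as one of the two sentences.

For $\mathrm{add}(\mathcal M)=\min\{\mathfrak b,\mathrm{cov}(\mathcal M)\}$, the other sentence is $\mathrm{cov}(\mathcal M)>\aleph_1$, which holds with $\mathrm{add}(\mathcal M)=\aleph_1$ in the Cohen model.

For $\mathrm{add}(\mathcal N)$, it is "for every bounded family of $\aleph_1$ functions in $\omega^\omega$, some slalom $S$ with $|S(n)|\le n$ captures each of them almost everywhere". Pawlikowski [P, Lemmas 2.2, 2.3 and Theorem 2.4] showed that this sentence can be forced together with $\mathrm{add}(\mathcal N)=\aleph_1$, and that with $\mathfrak b>\aleph_1$ it implies $\mathrm{add}(\mathcal N)>\aleph_1$. ∎

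## 5. Souslin trees

Abraham and Shelah [AS] keep the finite products of cones of a free tree Souslin, and specialize the trees to which these products add no branch. We replace the products by subtrees of them. These subtrees are too thin to make the tree $(n+1)$-free, but there are enough of them to identify every surviving Souslin tree.

### 5.0. A colored tree

Fix $n\ge1$. Let $T$ be an $\omega_1$-tree with levels $T_\alpha$, and let $c$ color the $(n+1)$-element subsets of each level by integers.

**Definition 5.1.** Let $\alpha\le\beta$. A set $a\in[T_\beta]^{n+1}$ is *$\alpha$-stable* if its members have distinct restrictions to level $\alpha$, and $c(a\restriction\alpha')=c(a)$ for all $\alpha'\in[\alpha,\beta]$.

For a finite injective tuple $\vec t$ from $T_\alpha$, let $R(\vec t\,)$ be the tree of all tuples $\vec u$ from a single level that extend $\vec t$ coordinatewise and all of whose $(n+1)$-element subsets are $\alpha$-stable.

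The cone of $R(\vec t\,)$ above $\vec u$ is $R(\vec u)$.

**Lemma 5.2.** *Assume $\lozenge$. There are $T$ and $c$ such that:*

1. *if $\beta$ is a limit, every member of $[T_\beta]^{n+1}$ is $\alpha$-stable for some $\alpha<\beta$;*
2. *if $\alpha<\beta$, $v\in T_\alpha$ and $F\subset T_\beta$ is finite, there are infinitely many $v'\in T_\beta$ above $v$ such that, for each $a\in[F]^n$, the set $a\cup\{v'\}$ is $\alpha$-stable whenever its $n+1$ members have distinct restrictions to level $\alpha$;*
3. *any $n+1$ distinct nodes of one level have immediate successors forming a set of any prescribed color;*
4. *$R(\vec t\,)$ is a Souslin tree for every nonempty $\vec t$.*

Applying (2) to one coordinate at a time gives:

**(2′)** For any set $I$ of coordinates, every member of $R(\vec t\restriction I)$ is the restriction to $I$ of a member of $R(\vec t\,)$.

*Proof.* Start with a single root. At a successor step give each node infinitely many immediate successors. Color the new level so that for each finite subset $F$ of it, each $h:[F]^n\to\omega$ and each $v$ in the preceding level, infinitely many successors $v'\notin F$ of $v$ satisfy $c(a\cup\{v'\})=h(a)$ for all $a\in[F]^n$. This is a matter of meeting countably many requirements. It gives (3). It also preserves (2): first apply (2) at the preceding level, and then let $h$ copy the colors found there.

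At a limit $\delta$, consider the countable poset of finite injective tuples from levels below $\delta$. Put $\vec u\le\vec t$ if an initial subtuple of $\vec u$ belongs to $R(\vec t\,)$. A sufficiently generic filter gives distinct cofinal branches $b_i$, $i\in\omega$. Make these the nodes of $T_\delta$, and give each $(n+1)$-element set its eventual color. Then (1) holds.

Each instance of (2) is secured by a dense set. Extend a condition to a level above $\alpha$ and to include the indices of $F$. Then add a new coordinate above $v$, using (2) at that level.

Suppose also that $\lozenge$ guesses a tuple $\vec t$ and a maximal antichain $A$ of the part of $R(\vec t\,)$ below $\delta$. For each tuple of indices, (2′) shows that densely often the corresponding subtuple of a condition, taken at a level above that of $\vec t$, is either outside $R(\vec t\,)$ or above a member of $A$. Meeting these dense sets seals $A$. So no $R(\vec t\,)$ has an uncountable antichain. By (2) these trees split everywhere, which gives (4). ∎

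**Lemma 5.3.** *Suppose $T,c$ satisfy (1)–(4), and some $R(\vec t\,)$ adds a cofinal branch to a Souslin tree $S$. Then some cone of $S$ is isomorphic, on a club of levels, to some $R(\vec u)$.*

*Proof.* Choose $\vec t$ of least length $k$ such that $R=R(\vec t\,)$ forces a cofinal branch $\dot b$ through $S$. Since $R$ is Souslin, there is a club $C$ such that each $\vec u\in R$ of level $\delta\in C$ decides the node $\pi(\vec u)$ of $\dot b$ at level $\delta$. The map $\pi$ preserves order.

Let $\delta=N\cap\omega_1$ for a countable elementary submodel $N$ containing all these objects. We claim that $\pi$ is injective on level $\delta$.

Suppose $\vec u\ne\vec v$ and $\pi(\vec u)=\pi(\vec v)$. Let $I=\{i:u_i=v_i\}$, so $|I|<k$. The tuple $\vec w$ consisting of $\vec u$ and the $v_i$ with $i\notin I$ is injective. By (1), $\vec w\in R(\vec w\restriction\alpha)$ for some level $\alpha<\delta$. Every node of this tree splits into two nodes $\vec u',\vec v'$ of $R$ that agree on $I$.

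Let $D\in N$ be the set of its nodes, at levels in $C$, for which $\pi(\vec u')\ne\pi(\vec v')$. No restriction of $\vec w$ is in $D$. The tree $R(\vec w\restriction\alpha)$ is Souslin and belongs to $N$, so some proper restriction of $\vec w$ has no extension in $D$. Increasing $\alpha$, we may assume that $D$ is empty.

Now let $\vec u',\vec u''\in R(\vec u\restriction\alpha)$ have the same level in $C\setminus(\alpha+1)$ and agree on $I$. For $i\notin I$ choose successively $v'_i$ above $v_i\restriction\alpha$ by (2), where $F$ consists of the entries of $\vec u'$ and $\vec u''$ and the nodes already chosen. For $i\in I$ put $v'_i=u'_i$. Both $(\vec u',\vec v')$ and $(\vec u'',\vec v')$ come from nodes of $R(\vec w\restriction\alpha)$. Hence
$$\pi(\vec u')=\pi(\vec v')=\pi(\vec u'').$$

So above $\vec u\restriction\alpha$ the map $\pi$ depends only on the coordinates in $I$. By (2′), the tree $R(\langle u_i\restriction\alpha:i\in I\rangle)$ adds a cofinal branch to $S$. If $I=\emptyset$, this means that $S$ has a cofinal branch, and otherwise it contradicts the choice of $k$. The claim follows.

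Thus $\pi$ is injective on a club $C'$ of levels. Its image is an uncountable downward closed subset of the Souslin tree $S\restriction C'$. So it includes the cone above some $\pi(\vec u)$, and $\pi$ maps $R(\vec u)\restriction C'$ isomorphically onto that cone. ∎

### 5.1. A model without free trees

*Proof of Theorem 0.4.* Assume $\lozenge$ and $2^{\aleph_1}=\aleph_2$, and take $T,c$ from Lemma 5.2. Perform a finite support iteration of length $\omega_2$ that considers every $\omega_1$-tree $S$ of the final model. If at that stage every $R(\vec t\,)$ forces that $S$ has no cofinal branch, specialize $S$ with finite conditions. Otherwise do nothing.

By [BMR], the specializing poset is c.c.c. in any model in which $S$ has no cofinal branch. So it is c.c.c. after forcing with any $R(\vec t\,)$, and therefore it keeps $R(\vec t\,)$ Souslin. Limit stages of finite support iterations also preserve Souslin trees. Thus (1)–(4) hold in the final model. Tuples of length at most $n$ are subject to no color constraint, so $T$ is $n$-free.

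No Souslin tree of the final model was specialized, so each acquires a cofinal branch from some $R(\vec t\,)$. This applies to cones as well. By Lemma 5.3, densely many cones of every Souslin tree are forcing equivalent to trees $R(\vec t\,)$.

Hence, below a dense set of conditions, a product of $n+1$ Souslin trees is equivalent to $R(\vec t^{\,0})\times\dots\times R(\vec t^{\,n})$. By (2) and (2′) we may assume that the first entries of these tuples are distinct nodes of one level. The first coordinates of the generic filter give $n+1$ branches of $T$.

Consider the set of $\alpha$ such that the color of these branches changes from level $\alpha$ to level $\alpha+1$. It is cofinal in the old $\omega_1$, by (3), (2′) and genericity. By (1) it has no limit point below the old $\omega_1$. So it has order type $\omega$, and $\aleph_1$ is collapsed.

For the last assertion of the theorem, consider the sentences

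- $\psi_0$: "no product of $n+1$ Souslin trees is c.c.c.";
- $\psi_1$: "any $n+1$ Souslin trees have cones whose product is c.c.c."

Both are $\Pi_2$. For $\psi_1$, quantify over assignments of an uncountable antichain to every product of cones, and assert that one of the trees is not Souslin. We have just forced $\psi_0$ together with an $n$-free tree. The model of [AS] satisfies $\psi_1$ and has a free tree; see [SZ, Example 1.29 and Subsection 4.0]. It is also obtained from the argument above by using a constant coloring and dropping (3).

Together $\psi_0$ and $\psi_1$ imply that there are no Souslin trees, so Lemma 1.2 applies. ∎

**Conclusion 5.4.** *The existence of a Souslin tree is not $\Pi_2$-compact. It does not imply the existence of a free tree, nor even of two Souslin trees with a c.c.c. product.*
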